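\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\numberwithin{equation}{section}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\Fin}{F_{\rm in}}
\newcommand{\Fout}{F_{\rm out}}

\begin{document}

\title{\textbf{Regular hybrid quantum states and complete evaporation in 2d dilaton gravity}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the RST model with negative total central charge, the hybrid Unruh-Boulware state has been proposed as a regular description of a radiating black hole. We determine when a solution of this model is regular. For arbitrary infalling matter of finite energy and an arbitrary bounded outgoing flux, the spacetime is geodesically complete with bounded curvature if and only if its Bondi mass is bounded. Such a spacetime has no event horizon. The Unruh-Boulware solution is not regular: it contains a timelike geodesic along which the curvature diverges at finite proper time. For every pulse whose mass exceeds a fixed threshold, we then give a regular hybrid solution in closed form. It starts and ends in the vacuum, and no non-physical particles reach the distant observer. The outgoing flux is positive and carries away exactly the mass of the pulse. The radiation is in a pure state, and its entanglement entropy equals the smaller of the Hawking and Bekenstein-Hawking entropies up to an error independent of the mass. As in earlier work on hybrid states, the quantum state is imposed as a boundary condition.
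\end{abstract}

\tableofcontents

\section{Introduction}

A semiclassical account of black hole evaporation that preserves information has to meet several conditions at once. The back-reacted spacetime should be regular, the radiation should stop when it has carried off the mass, and its entanglement entropy should return to zero \cite{Page}. These conditions can be tested exactly in the RST model \cite{RST}, a solvable one-loop extension of the CGHS model \cite{CGHS}. When the central charge is positive, collapse produces a singularity and the final state is attached by a separate prescription \cite{RST,BPP}. A Page curve is then obtained from the island rule \cite{GSST,HSS}. Fields of negative central charge can remove the singularity \cite{Strominger}, but solvable models without a boundary tend to radiate forever \cite{deAlwis}.

Potaux, Sarkar and Solodukhin \cite{PSS1,PSS2,PSS3} proposed to place the physical fields, of central charge $\kappa_1>0$, and the non-physical ones, of central charge $\kappa_2<0$, in different quantum states. We will be concerned with two such hybrid states, always with $\kappa=\kappa_1+\kappa_2<0$.

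\medskip

\noindent{\it The hybrid Unruh state} \cite{PSS3}: the physical fields emit a thermal flux at all times, and the non-physical fields are in the Boulware state of the unperturbed spacetime.

\medskip

\noindent{\it The evaporating hybrid state}, introduced here: the physical fields radiate for a finite time, and the non-physical fields are in the vacuum of the distant observer, both before and after the collapse.

\medskip

The main result of \cite{PSS3} is that the first state gives a causal diamond, described there as geodesically complete and free of singularities, in which a thermodynamic entropy of the radiation rises and then falls. The fall is caused by a negative flux of non-physical particles, which never ends. A similar curve was found in \cite{PSS4} for an entanglement entropy weighted by the total central charge. That curve holds at finite distance and becomes monotonic at null infinity. More recently, Garc\'ia-P\'erez, Mara\~n\'on-Gonz\'alez, Navarro-Salas and Pla \cite{GMNP} studied a model that is mathematically equivalent to the RST model with $\kappa<0$. They left the energy balance open, because the event horizon persists and the Hawking flux does not switch off. Nonsingular evaporation has also been studied on prescribed metrics \cite{BDS}, and numerically in models with modified dilaton couplings \cite{BFK}.

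We obtain three results. The first is that the hybrid Unruh solution is timelike geodesically incomplete and has a naked curvature singularity, contrary to what is stated in \cite{PSS3,PSS4}. The singularity lies at the past corner of the diamond, which the limits along null lines examined in \cite{PSS3} do not reach. The second is a necessary and sufficient condition for regularity, valid for general matter and general states: the Bondi mass must be bounded. The third is an exact solution which meets all three conditions listed at the start, and which contains the hybrid Unruh geometry as a long intermediate stage. Its Page curve is the entanglement entropy of the physical fields alone, evaluated at null infinity without islands.

The paper is organized as follows. In section \ref{sec:model} we write the RST equations in terms of the fluxes at infinity. Section \ref{sec:unruh} treats the hybrid Unruh state, and section \ref{sec:general} establishes the regularity criterion. The evaporating solution is constructed in section \ref{sec:evap}, and its energy and entropy are computed in section \ref{sec:energy}. Section \ref{sec:conclusion} summarizes the results and their limits. The analysis of geodesics and one algebraic identity are given in the appendices.

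\section{The RST model}
\label{sec:model}

\subsection{Equations of motion}

We use the action and normalizations of \cite{PSS3},
\begin{equation}
\mathcal S=\frac1{2\pi}\int\d^2x\sqrt{-g}\,\Big\{e^{-2\phi}\big[R+4(\nabla\phi)^2+4\lambda^2\big]-\frac12(\nabla f)^2-\kappa\phi R-\sum_{i=1}^2\kappa_i\Big[\frac12(\nabla\psi_i)^2+\psi_iR\Big]\Big\}\,.
\end{equation}
There are $N=24\kappa_1$ physical scalars, and $f$ may be viewed as the expectation value of one of them. We set $\lambda=1$ and define
\begin{equation}
k\equiv-\kappa>0\,,\qquad \Phi\equiv e^{-2\phi}\,,\qquad D\equiv\Phi+\frac k2\,.
\end{equation}
For a non-constant dilaton there is a gauge in which $\d s^2=-\Phi^{-1}\d x^+\d x^-$, and the field equations reduce to \cite{RST,PSS3}
\begin{equation}
\Omega\equiv\Phi+\frac k2\ln\Phi=-x^+x^-+\Omega_+(x^+)+\Omega_-(x^-)\,,\qquad
\Omega_\pm''=2\sum_i\kappa_it_{i\pm}-\frac12(\partial_\pm f)^2\,.
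\label{master}
\end{equation}
The map $\Phi\mapsto\Omega$ is a diffeomorphism from $(0,\infty)$ onto $\mathbb R$, so the metric is smooth wherever $\Omega_\pm$ are. Its curvature is
\begin{equation}
R=\frac{4\Phi}{D}\Big(1+\frac{\Phi}{D^2}\,\partial_+\Omega\,\partial_-\Omega\Big)\,.
\label{curvK}
\end{equation}

\subsection{Quantum states}

The functions $t_{i\pm}$ encode the state. If the fields of type $i$ are in the vacuum of null coordinates $\sigma_i^\pm$, then $t_{i\pm}=\frac12\{\sigma_i^\pm,x^\pm\}$, where the braces denote the Schwarzian derivative.

We choose the origin of $x^\pm$ so that the coordinates $u,v$ defined by
\begin{equation}
x^+=e^{v}\,,\qquad x^-=-e^{-u}
\end{equation}
are inertial at the right null infinities, where the coupling is weak. After a pulse, our $x^-$ is therefore the shifted coordinate $\tilde x^-$ of \cite{PSS3}. We assume that $u$ and $v$ take all real values, so that the distant observer exists for all time. Writing
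\begin{equation}
\Omega_+=\frac k2v+G_+(v)\,,\qquad \Omega_-=-\frac k2u+G_-(u)\,,
\end{equation}
we find from \eqref{master} that
\begin{equation}
G_+''-G_+'=-\Fin(v)\,,\qquad G_-''+G_-'=-\Fout(u)\,.
\label{Geq}
\end{equation}
Here $\Fin$ and $\Fout$ are $\pi$ times the energy fluxes at right past and right future null infinity. By the composition law of the Schwarzian derivative,
\begin{equation}
\Fin=\frac12(\partial_vf)^2-\sum_i\kappa_i\{\sigma_i^+,v\}\,,\qquad
\Fout=\frac12(\partial_uf)^2-\sum_i\kappa_i\{\sigma_i^-,u\}\,.
\label{fluxes}
\end{equation}
A pulse of mass $m$ has $\int\Fin\,\d v=m$. Thermal radiation of the physical fields at the Hawking temperature $1/2\pi$ has $\Fout=\kappa_1/2$.

In what follows $\Fout$ is bounded, and $\Fin$ is either constant or integrable. The homogeneous solutions $e^v$ and $e^{-u}$ of \eqref{Geq} are translations of $x^\mp$, which we have already fixed. Hence
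\begin{equation}
\alpha\equiv G_+'=\int_v^\infty e^{v-s}\Fin(s)\,\d s\,,\qquad
\beta\equiv-G_-'=\int_{-\infty}^ue^{s-u}\Fout(s)\,\d s\,,
\label{alphabeta}
\end{equation}
and both functions are bounded.

\subsection{Metric and mass}

Let us put
\begin{equation}
Z=e^{v-u}\,,\qquad G=G_++G_-\,,\qquad A=\frac k2+\alpha\,,\qquad B=\frac k2+\beta\,.
\end{equation}
The metric is $\d s^2=-e^{2\rho}\d u\,\d v$ with $e^{2\rho}=Z/\Phi$, and the master equation \eqref{master} becomes
\begin{equation}
\Phi-Z=G+k\rho\,,\qquad\text{or equivalently}\qquad Z\big(1-e^{-2\rho}\big)+k\rho=-G\,.
\label{rhoeq}
\end{equation}
Both terms on the left of the last equation have the sign of $\rho$. This gives the basic estimates
\begin{equation}
k|\rho|\le|G|\,,\qquad|\Phi-Z|\le|G|\,.
\label{basic}
\end{equation}
Since $G$ grows at most linearly, $\rho\to0$ at the right null infinities, as required. Using $\d\Omega=D\,\d\ln\Phi$, $\partial_v\Omega=Z+A$ and $\partial_u\Omega=-(Z+B)$, we also get
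\begin{equation}
2\partial_u\rho=\frac{Z-\Phi+\beta}{D}\,,\qquad2\partial_v\rho=\frac{\Phi-Z-\alpha}{D}\,,
\label{drho}
\end{equation}
and
\begin{equation}
R=\frac{4\Phi}{D}\Big[1-\frac{\Phi(Z+A)(Z+B)}{ZD^2}\Big]
=\frac{4\Phi}{D}\Big[1-e^{-2\rho}(1+2\partial_u\rho)(1-2\partial_v\rho)\Big]\,.
\label{curv}
\end{equation}

Suppose that $\Fin\ge0$ has finite integral $m$. We place the free additive constant of $G$ in $G_-$, so that
\begin{equation}
G_+(v)=\int_{-\infty}^v\Fin(s)\,\d s+\alpha(v)\,,\qquad 0\le\alpha\le G_+\le m\,.
\label{Gplus}
\end{equation}
The Bondi mass is the limit at right future null infinity of the CGHS mass function $e^{-2\phi}[1-(\nabla\phi)^2]$. Here $(\nabla\phi)^2=e^{-2\rho}(1+2\partial_u\rho)(1-2\partial_v\rho)$, and equations \eqref{rhoeq} and \eqref{drho} give
\begin{equation}
M(u)=m+G_-(u)+G_-'(u)\,,\qquad M'=-\Fout\,.
\label{bondi}
\end{equation}

\section{The hybrid Unruh state}
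\label{sec:unruh}

\subsection{Unperturbed solution}

For constant fluxes $\Fin=\alpha\ge0$ and $\Fout=\beta\ge0$ the solution is
\begin{equation}
\Omega=e^{v-u}+Av-Bu+M_0\,.
\label{steady}
\end{equation}
The hybrid Hartle-Hawking solution of \cite{PSS2} has $\alpha=\beta=\kappa_1/2$. The hybrid Unruh solution of \cite{PSS3} has $\alpha=0$ and $\beta=\kappa_1/2$.

\medskip

\noindent{\it Steady states: the solution \eqref{steady} is causally geodesically complete if and only if $\alpha=\beta$. If $\beta>\alpha$, there is a timelike geodesic which reaches $u=v=-\infty$ in finite proper time. With the proper time $\tau$ measured from that end,}
\begin{equation}
\lim_{\tau\to0}\tau^2R=-\frac{2(A\beta+B\alpha)(A+B)^2}{AB(\beta-\alpha)^2}\,.
\label{blowup}
\end{equation}

\paragraph{Geodesic (in)completeness:} the geodesic for $\beta>\alpha$ is constructed in appendix \ref{app:incomplete}. The time reversal $(u,v)\to(-v,-u)$ exchanges $\alpha$ and $\beta$, which settles the case $\beta<\alpha$.

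For $\alpha=\beta$ the metric is static and $E=e^{2\rho}(\dot u+\dot v)$ is conserved. A future-directed causal geodesic thus obeys $0\le\dot u,\dot v\le Ee^{-2\rho}$, and it suffices to bound $e^{-2\rho}$. Where $\rho<0$, equation \eqref{rhoeq} reads $Z(e^{-2\rho}-1)+k|\rho|=\alpha\ln Z+M_0$. This bounds $|\rho|$ for $Z\le1$ and $e^{-2\rho}$ for $Z\ge1$, so causal geodesics are complete.

\paragraph{Singularity:} for the hybrid Unruh state, \eqref{blowup} becomes
\begin{equation}
R\simeq-\frac{2(\kappa+\kappa_2)^2}{\kappa_1|\kappa_2|}\,\frac1{\tau^2}\,.
\end{equation}
The coefficient does not depend on $M_0$. The dilaton has a finite limit along the geodesic, which therefore stays away from the four flat asymptotic regions found in \cite{PSS3}. Every event has an initial segment of this geodesic in its past, so the singularity is naked.

\subsection{Perturbed solution}

A shock wave of mass $m$ sent in at $v=v_0$ leaves the region $v<v_0$ unchanged. The perturbed solution is therefore also incomplete. With $P=me^{-v_0}$, the geometry after the shock is \cite{PSS3}
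\begin{equation}
\Omega=-x^+x^-+\frac k2\ln x^+-\frac{\kappa_2}2\ln(P-x^-)+M_0+m\,,
\end{equation}
and the flux is
\begin{equation}
\Fout=\frac{\kappa_1}2+\frac{\kappa_2}2\Big[1-\frac1{(1+Pe^u)^2}\Big]\,.
\end{equation}
The flux tends to $\kappa_1/2>0$ in the past and to $\kappa/2<0$ in the future, so $M(u)\to+\infty$ at both ends.

\paragraph{Horizon:} the solution continues smoothly across $x^-=0$, which is an event horizon for the distant observer. This has a general consequence.

\medskip

\noindent{\it Event horizons: suppose that $\Omega_+=a\ln x^++O(1)$ and $x^+\Omega_+'=O(1)$ as $x^+\to\infty$, with $a>0$. If $\Omega_-$ is smooth on an interval $[0,\delta]$, the curvature is unbounded.}

\medskip

Indeed, for large $x^+$ we have $\Omega(x^+,0)>1>\Omega(x^+,\delta)$. At some intermediate $x^-$ we thus have $\Omega=1$, that is $\Phi=1$, and there $x^+x^-=a\ln x^++O(1)$. It follows that
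\begin{equation}
\partial_+\Omega\,\partial_-\Omega=\big(x^+x^--x^+\Omega_+'\big)\Big(1-\frac{\Omega_-'}{x^+}\Big)\sim a\ln x^+\,,
\end{equation}
and $R\to+\infty$ along these points by \eqref{curvK}.

The hypotheses hold for both perturbed hybrid solutions of \cite{PSS2,PSS3} with $\kappa<0$, and for collapse from the Minkowski vacuum. The statement concerns only the size of the curvature. It does not say that the divergence is reached at finite distance.

\section{General hybrid states}
\label{sec:general}

We now let the fluxes be arbitrary smooth functions, with $\Fin\ge0$ integrable and $\Fout$ bounded. Only the fluxes enter the argument, so the fields need not be in conformal vacua. Since $\Omega_+\to-\infty$ as $x^+\to0$, the solution cannot be continued to $x^+\le0$. We take the spacetime to be the largest rectangle $\{x^+>0,\ x^-<x_*\}$ on which $\Omega_-$ is smooth. Then $x_*\ge0$, and there is an event horizon exactly when $x_*>0$.

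\medskip

\noindent{\it Regularity criterion: the following three properties are equivalent.
\begin{enumerate}
\item The Bondi mass $M(u)$ is bounded.
\item All timelike, null and spacelike geodesics are complete, the curvature is bounded, and there is no event horizon.
\item All null geodesics are complete and the curvature is bounded.
\end{enumerate}}

\noindent The second property contains the third, which leaves two implications to prove. Because $G_-'=-\beta$ is bounded, \eqref{bondi} shows that $M$ is bounded if and only if $G_-$ is.

\subsection{Bounded mass implies regularity}

If $M$ is bounded, then $\mu\equiv\sup(|G|+|\alpha|+|\beta|)$ is finite.

\paragraph{Horizon:} we have $\Omega_-\to-\infty$ as $u\to+\infty$, so $x_*=0$. The spacetime is the full $(u,v)$ plane, and every point can send a light ray to the distant observer.

\paragraph{Singularity:} since $D\ge k/2$, equations \eqref{basic} and \eqref{drho} give
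\begin{equation}
|\rho|\,,\ |\partial_u\rho|\,,\ |\partial_v\rho|\ \le\ \frac\mu k
\label{bounds}
\end{equation}
everywhere. By \eqref{curv},
\begin{equation}
|R|\le4\Big[1+e^{2\mu/k}\Big(1+\frac{2\mu}k\Big)^2\Big]\,.
\label{Rbound}
\end{equation}

\paragraph{Asymptotic flatness:} for small $Z$, the prefactor $\Phi/D$ in \eqref{curv} is $O(Z)$. For large $Z$, equations \eqref{basic} and \eqref{drho} show that $\rho$ and its first derivatives are $O(1/Z)$. Hence $R=O(e^{-|v-u|})$, uniformly in time.

\paragraph{Geodesic completeness:} the bounds \eqref{bounds} imply that every geodesic is complete, as shown in appendix \ref{app:complete}.

\subsection{Regularity implies bounded mass}

Assume now the third property. By \eqref{Gplus}, the result on event horizons applies with $a=k/2$, so $x_*=0$.

For each $u$, the function $\Omega$ runs over all real values as $v$ varies. Choose the point at which $\Phi=1$. There
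\begin{equation}
Z+\frac k2\ln Z=1-G\,.
\label{layer}
\end{equation}
By \eqref{curv}, bounded curvature means that $(Z+A)|Z+B|\le CZ$ at these points, with $C$ independent of $u$. Since $A\ge k/2$,
\begin{equation}
|Z+B|\le C\min\Big(1,\frac{2Z}k\Big)\,.
\label{key}
\end{equation}

\paragraph{Lower bound:} as $B$ is bounded, \eqref{key} bounds $Z$ from above. Then \eqref{layer} bounds $G$ from below, and so $G_-$ is bounded from below.

\paragraph{Upper bound:} equations \eqref{key} and \eqref{layer}, together with $G_+\ge0$, give
\begin{equation}
\Big|\frac k2-G_-'\Big|=|B|\le\Big(1+\frac{2C}k\Big)Z\le\Big(1+\frac{2C}k\Big)e^{2(1-G_-)/k}\,.
\end{equation}
There is therefore a constant $H$ such that $G_-'\ge k/4$ whenever $G_-\ge H$. If $G_-$ ever reached $H$, it would grow at least linearly from then on.

To exclude this, consider a light ray of constant $v$. Where $\Phi\ge1$ we have $e^{2\rho}\le Z$. Where $\Phi\le1$, equation \eqref{rhoeq} gives $k\rho\le1-G_-$. Thus
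\begin{equation}
e^{2\rho}\le\max\big(e^{v-u},\,e^{2(1-G_-)/k}\big)\,.
\end{equation}
If $G_-$ grew linearly, the affine length $\int^\infty e^{2\rho}\d u$ would be finite. Since $x_*=0$, the ray would be incomplete. We conclude that $G_-<H$ everywhere, which proves the criterion.

\medskip

In particular, a regular solution cannot radiate thermally forever. On the other hand, it remains regular under any smooth change of the fluxes which is bounded, integrable and keeps $\Fin\ge0$.

\section{An evaporating hybrid state}
\label{sec:evap}

\subsection{Definition}

Let $\Fin\ge0$ be any smooth classical pulse of compact support and mass $m>\kappa_1$. We fix the origin of time by $P\equiv\int e^{-v}\Fin\,\d v=1$, and define the evaporation time
\begin{equation}
T=\frac{2m}{\kappa_1}-2>0\,.
\end{equation}
For $(u_0,u_1,u_2)=(0,T/3,T)$ we introduce
\begin{equation}
L_j(u)=\ln\big(1+e^{u-u_j}\big)\,,\qquad\theta_j=L_j'\,.
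\end{equation}
These functions satisfy $\theta_j'=\theta_j(1-\theta_j)$ and $1>\theta_0>\theta_1>\theta_2>0$. Profiles of this kind were used for moving mirrors in \cite{Akal}.

The non-physical fields are placed in the vacuum of the distant observer, $\sigma_2^+=v$ and $\sigma_2^-=u$. The physical fields have $\sigma_1^+=v$ and $\sigma_1^-=\sigma(u)$, where
\begin{equation}
\sigma'(u)=\exp\Big(-L_0+\frac32L_1-\frac12L_2\Big)\,.
\label{sigma}
\end{equation}
In addition, one physical field has an outgoing expectation value, given by
\begin{equation}
\frac12(\partial_uf)^2=W\equiv\kappa_1\Big[\frac12(1+\theta_0-2\theta_1)(3\theta_1-\theta_2)+\frac18(\theta_1-\theta_2)(3\theta_1+\theta_2)\Big]\,.
\label{W}
\end{equation}
Each factor in \eqref{W} is strictly positive, so $\partial_uf=\sqrt{2W}$ is real and smooth. States obtained by combining a conformal transformation with such a coherent shift were considered by Wall \cite{Wall}.

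In the classical collapse geometry, the vacuum that precedes the pulse has $\sigma'=(1+e^u)^{-1}$. For $u<T/3$, equation \eqref{sigma} differs from this by a relative error $O(e^{u-T/3})$, and $W=O(\kappa_1e^{u-T/3})$. The early radiation is thus the usual Hawking radiation of the pulse.

\subsection{Solution}

The flux \eqref{fluxes} in this state is computed in appendix \ref{app:flux}. The result is
\begin{equation}
\Fout=\kappa_1\Big(\theta_0-\frac12\theta_0^2-\frac12\theta_2^2\Big)
=\kappa_1\Big[\theta_0'+\frac12\big(\theta_0^2-\theta_2^2\big)\Big]>0\,.
\label{Fevap}
\end{equation}
The identities
\begin{equation}
(\partial_u^2+\partial_u)L_j=2\theta_j-\theta_j^2\,,\qquad(\partial_u+1)\big(e^{T-u}L_2\big)=1-\theta_2
\label{ids}
\end{equation}
allow us to integrate \eqref{Geq}. With no initial mass, $G_-(-\infty)=0$, the back-reacted geometry is
\begin{equation}
\kappa\phi+e^{-2\phi}=e^{v-u}-\frac\kappa2(v-u)+G_+(v)+G_-(u)\,,
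\label{solution}
\end{equation}
where $G_+$ is given by \eqref{Gplus} and
\begin{equation}
G_-(u)=\frac{\kappa_1}2\Big(L_2-L_0+2e^{T-u}L_2-2\Big)\,.
\label{Gminus}
\end{equation}
As $\beta>0$, the function $G_-$ decreases monotonically, from $0$ to $-\frac{\kappa_1}2(T+2)=-m$.

\paragraph{Singularity and geodesic completeness:} the mass is bounded, so the criterion of section \ref{sec:general} applies. The spacetime is a geodesically complete diamond with bounded curvature, and it is asymptotically flat on both sides.

\paragraph{Horizon:} there is no event horizon. Moreover $\partial_v\Omega=Z+A>0$ and $\partial_u\Omega=-(Z+B)<0$. Hence $(\nabla\phi)^2>0$ everywhere, and there is no apparent horizon either.

\paragraph{Initial and final states:} the functions $G$, $\alpha$ and $\beta$ tend to zero when $u$ and $v$ both go to $-\infty$, and also when they both go to $+\infty$. By \eqref{basic}, \eqref{drho} and \eqref{curv}, so do $\rho$, its first derivatives and $R$. The solution therefore starts and ends in the linear dilaton vacuum, and leaves no remnant.

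\paragraph{The Unruh stage:} after the pulse we have $G_+=m$. For $0<u<T$,
\begin{equation}
G_-=-\frac{\kappa_1}2u+\kappa_1\,O\big(e^{-u}+e^{u-T}\big)\,.
\end{equation}
Throughout the evaporation, \eqref{solution} thus agrees with the unperturbed hybrid Unruh solution with $M_0=m$, up to terms that are exponentially small away from the two ends. It is a regular completion of that geometry.

\section{Energy fluxes}
\label{sec:energy}

\subsection{Energy balance}

\begin{enumerate}
\item \underline{Right past null infinity}: the only incoming flux is the pulse, of mass $m$.

\item \underline{Right future null infinity}: the non-physical fields are in their vacuum. The physical flux \eqref{Fevap} is the CGHS Hawking flux $\frac{\kappa_1}2[1-(1+e^u)^{-2}]$ minus the term $\frac{\kappa_1}2\theta_2^2$, which switches it off at $u\simeq T$. From \eqref{bondi}, \eqref{ids} and \eqref{Gminus},
\begin{equation}
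M(u)=\frac{\kappa_1}2\big(T+2-L_0+L_2-\theta_0-\theta_2\big)\,.
\label{Mevap}
\end{equation}
The mass decreases strictly from $m$ to $0$, so that
\begin{equation}
\int_{-\infty}^{\infty}\Fout\,\d u=\int_{-\infty}^{\infty}\Fin\,\d v=m\,.
\end{equation}

\item \underline{Left null infinities}: the $uu$ constraint equates the total matter stress tensor, classical and quantum, to $\frac\Phi\pi(2\partial_u^2\phi-4\partial_u\rho\,\partial_u\phi)$, and likewise for $vv$. We have $\phi=\rho-\frac12(v-u)$, so the bracket is bounded for $Z\le1$ by \eqref{drho} and \eqref{Geq}. Since $\Phi\to0$ and $\rho$ is bounded, no net energy crosses these borders.
\end{enumerate}

\subsection{Entropy of asymptotic radiation}

Consider $N$ chiral scalars in the vacuum of a coordinate $\sigma(u)$. The entanglement entropy of an interval $[u_a,u]$ of null infinity, with its value in the inertial vacuum subtracted, is \cite{HLW,BS}
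\begin{equation}
S(u_a,u)=\frac N{12}\ln\frac{[\sigma(u)-\sigma(u_a)]^2}{(u-u_a)^2\,\sigma'(u)\,\sigma'(u_a)}\,.
\label{interval}
\end{equation}
A coherent shift of the fields does not change this entropy \cite{Wall}. In the hybrid Unruh state $\sigma=-e^{-u}$, and \eqref{interval} grows as $2\kappa_1u$ without limit. The physical radiation in that state is never purified.

For the state \eqref{sigma}, $\sigma'$ tends to $1$ at both ends, so $\sigma$ is a diffeomorphism of the whole real line. The reparametrization and the shift are both automorphisms of the algebra of outgoing fields. They take the vacuum to a pure state, so the radiation is pure. Sending $u_a\to-\infty$ in \eqref{interval}, we obtain the entropy of all the radiation received before time $u$,
\begin{equation}
S(u)=-2\kappa_1\ln\sigma'(u)=\kappa_1\big(2L_0-3L_1+L_2\big)\,.
\label{S}
\end{equation}
We compare it with the entropy $S_H=2\kappa_1L_0$ of the uncorrected Hawking radiation, and with the Bekenstein-Hawking entropy $S_{BH}=2M(u)$ of the remaining mass.

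\medskip

\noindent{\it Page curve: the entropy \eqref{S} is positive, has a single maximum and vanishes as $u\to\pm\infty$. For every $m>\kappa_1$ and every $u$,}
\begin{equation}
0<\min\big(S_H,S_{BH}\big)-S<4\kappa_1\,.
\label{page}
\end{equation}

\noindent{\bf 1.} The function $\ln(1+e^u)$ is strictly convex and $u_1=\frac23u_0+\frac13u_2$, so $S>0$. The same relation cancels the terms that survive at large $u$, so $S$ vanishes at both ends.

\medskip

\noindent{\bf 2.} With $y=e^u$ and $(c_0,c_1,c_2)=(2,-3,1)$ we have $S'=\kappa_1y\sum_jc_j/(y+e^{u_j})$. Because $\sum_jc_j=0$, the numerator of this sum has degree at most one in $y$. Hence $S$ has only one critical point.

\medskip

\noindent{\bf 3.} From \eqref{Mevap} and \eqref{S},
\begin{align}
S_H-S&=\kappa_1\big(3L_1-L_2\big)\,,\\
S_{BH}-S&=\kappa_1\Big[3\ln\frac{1+e^{T/3-u}}{1+e^{-u}}+2-\theta_0-\theta_2\Big]\,.
\end{align}
Both differences are positive for all $u$. For $u\le T/3$ the first is smaller than $3\kappa_1\ln2$. For $u\ge T/3$ the second is smaller than $\kappa_1(3\ln2+\frac32)<4\kappa_1$. This proves \eqref{page}.

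\medskip

For $m\gg\kappa_1$ the entropy peaks at $u\simeq T/3$, with the value $4m/3+O(\kappa_1)$. At leading order this is the curve that the island rule gives for positive central charge \cite{GSST,HSS}. Here it is the ordinary entanglement entropy of a state on a complete spacetime.

The coherent term is needed for the flux to be positive, since a non-trivial conformal vacuum alone must radiate some negative energy \cite{BS}. Between the Page time and the end of the evaporation, $W\simeq3\kappa_1/8$. The flux then keeps its thermal value $\kappa_1/2$, although the radiation is no longer thermal.

\section{Concluding remarks}
\label{sec:conclusion}

\begin{table}[hbt]
\centering
\begin{tabular}{|c||c|c|c|}
\hline
State & Unruh & Unruh with pulse & Evaporating\\
\hline
Bondi mass & Unbounded & Unbounded & From $m$ to $0$\\
\hline
Event horizon & No & Yes & No\\
\hline
Geodesics & Incomplete & Incomplete & Complete\\
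\hline
Curvature & Unbounded & Unbounded & Bounded\\
\hline
Non-physical flux & No & Yes & No\\
\hline
Physical entropy & Grows linearly & Grows linearly & Page curve\\
\hline
\end{tabular}
\caption{Hybrid solutions with $\kappa<0$. The last two rows refer to right future null infinity.}
\label{table}
\end{table}

Table \ref{table} compares the solutions. A negative central charge makes the metric smooth at every finite point, but global regularity requires in addition that the Bondi mass be bounded. The picture proposed in \cite{PSS3}, a complete diamond with Hawking radiation and a Page curve, is realized by the evaporating hybrid state, which also conserves energy.

Three limits of this result should be stated. First, the state \eqref{sigma}, \eqref{W} is chosen. We have shown that it solves the semiclassical equations exactly, and not that the dynamics selects it. Traced back to left past null infinity, it is correlated with the pulse. Some such correlation is unavoidable: regularity requires $\Omega_-$ to end exactly at $x^-=0$, and the pulse shifts the position of this line by $P$.

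Second, the Page curve expresses the purification of the outgoing radiation. The pulse itself travels to left future null infinity, so its detailed profile is not returned to the distant observer.

Third, the bound \eqref{Rbound} grows exponentially with the mass. Our statements are exact within the RST model, but we have not estimated higher-loop corrections in the strongly coupled region. Finding a dynamical principle that selects a state of bounded mass remains an open problem.

\appendix

\section{Geodesics}

For the metric $\d s^2=-e^{2\rho}\d u\,\d v$ and an affine parameter $\tau$, the quantity $\epsilon=e^{2\rho}\dot u\dot v$ is constant. The geodesic equations are
\begin{equation}
\frac{\d}{\d\tau}\big(e^{2\rho}\dot u\big)=2\epsilon\,\partial_v\rho\,,\qquad
\frac{\d}{\d\tau}\big(e^{2\rho}\dot v\big)=2\epsilon\,\partial_u\rho\,.
\label{geo}
\end{equation}

\subsection{Complete geodesics}
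\label{app:complete}

Suppose that $\rho$ and its first derivatives are bounded on the $(u,v)$ plane. By \eqref{geo}, $e^{2\rho}\dot u$ and $e^{2\rho}\dot v$ grow at most linearly in $\tau$, whatever the value of $\epsilon$. On any finite interval of $\tau$, the point $(u,v,\dot u,\dot v)$ therefore stays in a compact set, and the geodesic can be continued. All geodesics are complete.

\subsection{An incomplete timelike geodesic}
\label{app:incomplete}

Consider \eqref{steady} with $\beta>\alpha\ge0$. We describe a timelike curve by $v(u)$, put $q=\d v/\d u>0$, and denote $\d/\d u$ by a prime. By \eqref{geo}, the curve is a geodesic if and only if $q'=2q(\partial_u\rho-q\,\partial_v\rho)$. With \eqref{drho} we obtain the autonomous system
\begin{equation}
\left\{
\begin{aligned}
Z'&=(q-1)Z\,,\\
\Phi'&=\frac\Phi D\big[(Z+A)q-Z-B\big]\,,\\
q'&=\frac qD\big[Z+\beta-\Phi+q(Z+\alpha-\Phi)\big]\,.
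\end{aligned}
\right.
\label{system}
\end{equation}
Conversely, take an orbit with $Z,\Phi,q>0$ and set $v=u+\ln Z$. Then $v'=q$, and $\Phi+\frac k2\ln\Phi-Z-Av+Bu$ is constant along the orbit. Shifting the parameter $u$ by $c$ changes this constant by $(B-A)c$, so it can be made equal to $M_0$. Every such orbit thus gives a timelike geodesic of \eqref{steady}.

The system \eqref{system} is smooth near the fixed point
\begin{equation}
Z_*=0\,,\qquad q_*=\frac BA>1\,,\qquad\Phi_*=\frac{A\beta+B\alpha}{A+B}>0\,,\qquad D_*=\frac{2AB}{A+B}\,.
\label{fixed}
\end{equation}
Its linearization there is block triangular. The $Z$ equation gives the eigenvalue $q_*-1>0$, and the $(\Phi,q)$ block is
\begin{equation}
\frac1{D_*}\begin{pmatrix}0&A\Phi_*\\-q_*(1+q_*)&q_*(\alpha-\Phi_*)\end{pmatrix}\,.
\end{equation}
This block has positive determinant. Its trace is negative, because $\alpha-\Phi_*=-A(\beta-\alpha)/(A+B)$. Both of its eigenvalues therefore have negative real part.

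The fixed point is thus hyperbolic, with one unstable direction. By the stable manifold theorem \cite{Perko}, there is an invariant curve tangent to that direction whose orbits tend to the fixed point as $u\to-\infty$. The unstable eigenvector has a non-zero $Z$ component, since the block has no positive eigenvalue. One branch of the curve therefore has $Z>0$, and it defines our geodesic.

Along this geodesic $q\to q_*$, so $v\to-\infty$, and $Z$ decays exponentially as $u\to-\infty$ with asymptotic rate $q_*-1$. The proper time obeys $\tau'=\sqrt{Zq/\Phi}$, which is integrable at $u=-\infty$. L'H\^opital's rule and \eqref{curv} give
\begin{equation}
\tau\sim\frac2{q_*-1}\sqrt{\frac{Zq_*}{\Phi_*}}\,,\qquad R\sim-\frac{4AB\,\Phi_*^2}{ZD_*^3}\,.
\end{equation}
Eliminating $Z$ and inserting \eqref{fixed} yields \eqref{blowup}.

\section{Flux of the evaporating state}
\label{app:flux}

Let $p=-(\ln\sigma')'=\theta_0-\frac32\theta_1+\frac12\theta_2$, so that $-\{\sigma,u\}=p'+\frac12p^2$. Using $\theta_j'=\theta_j(1-\theta_j)$ we find
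\begin{equation}
-\{\sigma,u\}=\theta_0-\frac12\theta_0^2-\frac12(1+\theta_0)(3\theta_1-\theta_2)+\frac{21}8\theta_1^2-\frac34\theta_1\theta_2-\frac38\theta_2^2\,.
\end{equation}
Expanding \eqref{W} gives
\begin{equation}
\frac W{\kappa_1}=\frac12(1+\theta_0)(3\theta_1-\theta_2)-\frac{21}8\theta_1^2+\frac34\theta_1\theta_2-\frac18\theta_2^2\,.
\end{equation}
The non-physical fields do not contribute, since $\{u,u\}=0$. Therefore $\Fout=W-\kappa_1\{\sigma,u\}=\kappa_1(\theta_0-\frac12\theta_0^2-\frac12\theta_2^2)$, which is \eqref{Fevap}.

\end{document}
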